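\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Om}{\Omega}
\DeclareMathOperator{\dlog}{dlog}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{A Short Proof of the Symbol Length Bound for $H_2^n(F)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a field of characteristic $2$, let $sl_2^n(F)$ be the symbol length of $H_2^n(F)$, and let $u^n(F)$ be the supremum of the dimensions of the anisotropic forms in $I_q^nF$. Chapman and McKinnie proved that $sl_2^n(F)\leq(\frac{u^n(F)}{2}+1-2^{n-1})\,sl_2^{n-1}(F)$ when $n\geq2$ and $2^n\leq u^n(F)<\infty$, and deduced a bound in terms of $u^2(F),\dots,u^n(F)$. We give a short proof that quotes only Kato's isomorphism and the Hauptsatz. The kernel theorem of Aravire and Laghribi, on which the original proof rests, is replaced by one comparison of leading terms. The same comparison gives the stronger bound $sl_2^n(F)\leq\binom{u^n(F)/2-1}{n-1}$ in place of the product bound.
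\end{abstract}

\section{Introduction}

Every class in the Kato--Milne group $H_2^n(F)$ of a field $F$ of characteristic $2$ is a finite sum of symbols. The symbol length $sl_2^n(F)$ is the least number of symbols that suffices for all classes, or $\infty$ if there is none. Kato \cite{Kato} identified $H_2^n(F)$ with the quotient $I_q^nF/I_q^{n+1}F$ of groups of quadratic forms. One can therefore compare $sl_2^n(F)$ with $u^n(F)$, the supremum of the dimensions of the anisotropic forms in $I_q^nF$. The sequence $u^n(F)$ is non-increasing and starts with the $u$-invariant $u(F)=u^1(F)$.

One has $sl_2^1(F)\leq1$, and a bound for $sl_2^2(F)$ was found in \cite{Chapman}. For all $n\geq2$, Chapman and McKinnie \cite[Theorem 3.4]{CM} showed that if $2^n\leq u^n(F)<\infty$ then
\begin{equation}\label{rec}
sl_2^n(F)\leq\Big(\frac{u^n(F)}{2}+1-2^{n-1}\Big)\,sl_2^{n-1}(F),
\end{equation}
and that if $u^2(F)$ is finite too then
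\begin{equation}\label{prod}
sl_2^n(F)\leq\prod_{i=2}^n\Big(\frac{u^i(F)}{2}+1-2^{i-1}\Big).
\end{equation}
Thus a finite $u$-invariant forces finite symbol lengths, as Saltman \cite{Saltman} and Krashen \cite{Krashen} had shown in characteristic different from $2$.

The argument of \cite{CM} splits a class over a purely inseparable extension $F(\sqrt{b_1},\dots,\sqrt{b_\ell})$ and then quotes the computation of the restriction kernel by Aravire and Laghribi \cite[Proposition 2]{AL}, whose case $\ell=1$ is in \cite{AB}. Nearly all of the work lies in that computation. In Sobiech's treatment \cite[Proposition 3.6 and Theorem 3.7]{Sobiech}, valid in every positive characteristic, it begins with two quoted lemmas on differential forms. The case $\ell=1$ is then settled by two alternating elimination procedures, and an induction on $\ell$ with two further eliminations follows. Hoffmann's elementary method \cite{Hoffmann} gives the kernel on Witt groups, but not the graded kernel that is needed here.

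In Section \ref{sec:main} we prove \eqref{rec} and \eqref{prod}. We keep the splitting step of \cite{CM}, which takes a few lines, and simplify the rest. As Sobiech does for one root, we put the adjoined roots at the end of the $2$-basis. However, we compare multi-indices starting from their \emph{largest} entries. The multi-indices that avoid the roots then form an initial segment, so one minimal choice disposes of all the roots together. There is no induction on $\ell$, no separate case $\ell=1$, no term-by-term reduction of the given class, and no reduction to a finite $2$-basis or to independent $b_i$. The two lemmas on differential forms are proved as well, each in a paragraph.

Section \ref{sec:binom} is not needed for this proof. It shows that the same argument bounds $sl_2^n(F)$ in terms of $u^n(F)$ alone, which was done in \cite{CM} for $n\leq3$.

\section{Preliminaries}

All fields have characteristic $2$, and $F^2$ is the subfield of squares of $F$. We write $\Om_F^k$ for the space of absolute differential $k$-forms, with $\Om_F^0=F$ and $\Om_F^{-1}=0$, and we put $\dlog z=dz/z$. A form $\lambda=\dlog z_1\wedge\dots\wedge\dlog z_k$ is called \emph{logarithmic}. By definition, $H_2^{k+1}(F)$ is the cokernel of the additive map
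\[
\wp:\Om_F^k\longrightarrow\Om_F^k/d\Om_F^{k-1},\qquad x\lambda\longmapsto(x^2+x)\lambda\quad(x\in F,\ \lambda\text{ logarithmic}),
\]
and the \emph{symbols} are the classes of the forms $x\lambda$. Taking $x=1$ shows that $\wp$ kills logarithmic forms. For $b\in F^\times$, the wedge product with $\dlog b$ induces a homomorphism $H_2^{n-1}(F)\to H_2^n(F)$ that sends symbols to symbols.

Let $[a,b]$ be the quadratic form $aX^2+XY+bY^2$. Every nonsingular quadratic form is an orthogonal sum of planes $b[1,a]\simeq[b,a/b]$ with $b\neq0$. In the Witt group $W_qF$ of such forms, the class of $[a,b]$ is symmetric and additive in $a$ and $b$, and $[1,x^2+x]=0$. The subgroup $I_q^nF$ is generated by the scalar multiples of the Pfister forms $\langle1,b_1\rangle\otimes\dots\otimes\langle1,b_{n-1}\rangle\otimes[1,a]$. See \cite{EKM} for this background.

We use two classical theorems, both of which are also used in \cite{CM}.

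\begin{thm}[Kato \cite{Kato}]
For each $n\geq1$ there is a surjective homomorphism $e^n:I_q^nF\to H_2^n(F)$ with kernel $I_q^{n+1}F$ that sends the Pfister form above to the class of $a\dlog b_1\wedge\dots\wedge\dlog b_{n-1}$.
\end{thm}

In particular, $e^n$ is unchanged when a form is scaled, and it commutes with field extensions.

\begin{thm}[{Hauptsatz, \cite[\S23]{EKM}}]
A form in $I_q^nF$ of dimension less than $2^n$ is hyperbolic.
\end{thm}

\section{Bounding the Symbol Length of $H_2^n(F)$}\label{sec:main}

We first show that if a cohomologically trivial form involves only the differentials of a subfield, then its triviality can be expressed using only those differentials. The bounds follow from this.

Let $L^2\subseteq E\subseteq L$ be fields. Choose a $2$-basis $(c_i)_{i\in S}$ of $E$ over $L^2$, extend it to a $2$-basis $(c_i)_{i\in T}$ of $L$, and well-order $T$ so that $S$ comes first. For $i\in T$ and finite $I\subseteq T$, put
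\[
L_{<i}=L^2(c_j:j<i),\qquad c_I=\prod_{i\in I}c_i,\qquad\lambda_i=\dlog c_i,\qquad\lambda_I=\bigwedge_{i\in I}\lambda_i .
\]
The $c_I$ are a basis of $L$ over $L^2$, those with $I\subseteq S$ are a basis of $E$ over $L^2$, and the $\lambda_I$ with $|I|=k$ are a basis of $\Om_L^k$ over $L$.

List each $k$-element subset of $T$ in \emph{decreasing} order, and compare the lists lexicographically. This is a well-ordering, and replacing some elements of a set by smaller ones makes the set smaller. Moreover,
\begin{equation}\label{initial}
\text{the subsets of $S$ precede all other sets.}
\end{equation}
The \emph{leading term} of a nonzero form $\sum x_I\lambda_I$ is its nonzero term with the largest index $I$.

The next two lemmas are known, and the second is essentially Kato's lemma (see \cite{Kato} and \cite[Lemmas 3.1 and 3.3]{Sobiech}). We prove them for our ordering, which also gives part (b) of the first.

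\begin{lem}\label{exact}
Let $\theta\in d\Om_L^{k-1}$ be nonzero, with leading term $y\lambda_I$. Then
\begin{itemize}
\item[\rm(a)] $y\in\sum_{i\in I}c_iL_{<i}$;
\item[\rm(b)] if $I\subseteq S$, then $\theta=d\xi$ for some $\xi\in\sum_{J\subseteq S}E\lambda_J$.
\end{itemize}
\end{lem}

\begin{proof}
Since $d$ is $L^2$-linear, $\theta$ is an $L^2$-linear combination of forms
\[
d(c_A\lambda_J)=c_A\Big(\sum_{i\in A}\lambda_i\Big)\wedge\lambda_J,\qquad A\neq\emptyset,\quad|J|=k-1 .
\]
We may assume $\max A\notin J$: the sum in parentheses has square zero, so a factor $\lambda_{\max A}$ of $\lambda_J$ can be replaced by the sum of the other $\lambda_i$ with $i\in A$. The leading term of $d(c_A\lambda_J)$ is then $c_A\lambda_{J\cup\{\max A\}}$, and these terms are linearly independent over $L^2$. Hence $I$ is the largest of the sets $J\cup\{\max A\}$ that occur, and $y$ is an $L^2$-linear combination of elements $c_A$ with $\max A\in I$. This gives (a). If $I\subseteq S$, then every $J\cup\{\max A\}$ that occurs lies in $S$ by \eqref{initial}. So $J$ and $A$ lie in $S$, which gives (b).
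\end{proof}

\begin{lem}\label{log}
If $x\in L^\times$ and $x^2+x\in\sum_{i\in I}c_iL_{<i}$, then $x\lambda_I$ is the leading term of a logarithmic form.
\end{lem}

\begin{proof}
Dividing by $x^2$ gives $x^{-1}=1+\sum_{i\in I}c_iv_i$ with $v_i\in L_{<i}$. For $i\in I$, consider the consecutive partial sums $s_i=1+\sum_{j\in I,\,j<i}c_jv_j\in L_{<i}$ and $s_i+c_iv_i$. They are nonzero, by induction, because $c_i\notin L_{<i}$. Modulo the span of the $\lambda_j$ with $j<i$, we have $ds_i\equiv dv_i\equiv0$, and so
\[
\dlog\frac{c_i}{s_i+c_iv_i}\equiv\frac{s_i}{s_i+c_iv_i}\,\lambda_i .
\]
Take the wedge product over $i\in I$. The product of the coefficients on the right telescopes to $x$, and all other terms have index smaller than $I$.
\end{proof}

\begin{prop}\label{descent}
If a $k$-form $\omega\in\sum_{I\subseteq S}L\lambda_I$ has trivial class in $H_2^{k+1}(L)$, then
\[
\omega=\sum_{I\subseteq S}(x_I^2+x_I)\lambda_I+d\xi\qquad\text{for some }x_I\in L\text{ and }\xi\in\sum_{J\subseteq S}E\lambda_J .
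\]
\end{prop}

\begin{proof}
Among the forms $\eta=\sum x_I\lambda_I$ with $\wp(\eta)=\omega+d\Om_L^{k-1}$, take $\eta=0$ if possible, and otherwise take one whose leading index is least. The form $\theta=\omega+\sum(x_I^2+x_I)\lambda_I$ is exact.

Suppose that $\eta$ has leading term $x\lambda_I$ with $I\not\subseteq S$. By \eqref{initial}, every index occurring in $\omega$ is smaller than $I$. So either $x^2+x=0$ or $(x^2+x)\lambda_I$ is the leading term of $\theta$. By Lemma \ref{exact}(a), Lemma \ref{log} applies in both cases and gives a logarithmic form with leading term $x\lambda_I$. Subtracting it from $\eta$ does not change $\wp(\eta)$, which contradicts the choice of $\eta$.

Thus only subsets of $S$ occur in $\eta$, and hence in $\theta$. If $\theta=0$ take $\xi=0$, and otherwise apply Lemma \ref{exact}(b).
\end{proof}

\begin{thm}\label{main}
Let $F$ be a field of characteristic $2$ and let $n\geq2$. If $2^n\leq u^n(F)<\infty$, then \eqref{rec} holds. If also $u^2(F)<\infty$, then \eqref{prod} holds.
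\end{thm}

\begin{proof}
Put $m=u^n(F)/2$ and $\ell=m+1-2^{n-1}$, so that $1\leq\ell\leq m-1$. Let $C\in H_2^n(F)$. We begin by splitting $C$ as in \cite{CM}. Write $C=e^n(\varphi)$ with $\varphi\in I_q^nF$ anisotropic. After adding hyperbolic planes and scaling, we have
\begin{equation}\label{phi}
\varphi=[1,a_0]\perp b_1[1,a_1]\perp\dots\perp b_{m-1}[1,a_{m-1}].
\end{equation}
Over $L=F(\sqrt{b_1},\dots,\sqrt{b_\ell})$, the sum of the first $\ell+1$ planes is Witt equivalent to $[1,a_0+\dots+a_\ell]$. So $\varphi_L$ is Witt equivalent to a form of dimension $2(m-\ell)=2^n-2$, and $C_L=0$ by the Hauptsatz.

Since $L^2=F^2(b_1,\dots,b_\ell)\subseteq F$, we may take $E=F$ above. The field $F$ is generated over $F^2$ by $b_1,\dots,b_\ell$ and the $c_i$ with $i\in S$. Hence any representative $\omega\in\Om_F^{n-1}$ of $C$ can be written as
\begin{equation}\label{omega}
\omega=\sum_{I\subseteq S}f_I\lambda_I+\sum_{j=1}^{\ell}\omega_j\wedge\dlog b_j,\qquad f_I\in F,\quad\omega_j\in\Om_F^{n-2}.
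\end{equation}
The second sum vanishes over $L$. So Proposition \ref{descent} gives $x_I\in L$ and $\xi\in\Om_F^{n-2}$ with
\[
(\omega+d\xi)_L=\sum_{I\subseteq S}(x_I^2+x_I)\lambda_I .
\]
Replace $\omega$ by the representative $\omega+d\xi$ of $C$, and write it again as in \eqref{omega}. Comparing coefficients over $L$ gives $f_I=x_I^2+x_I$. Then $x_I=f_I+x_I^2$ lies in $F$, because $L^2\subseteq F$. The first sum in \eqref{omega} is therefore trivial in $H_2^n(F)$. The class of each $\omega_j$ is a sum of at most $sl_2^{n-1}(F)$ symbols, so $C$ is a sum of at most $\ell\cdot sl_2^{n-1}(F)$ symbols. This proves \eqref{rec}.

If $u^2(F)<\infty$, then $2^i\leq u^n(F)\leq u^i(F)<\infty$ for $2\leq i\leq n$. So \eqref{rec} applies in each of these degrees, and \eqref{prod} follows from $sl_2^1(F)\leq1$.
\end{proof}

\section{Symbol Length and $u^n(F)$}\label{sec:binom}

We now apply Proposition \ref{descent} to $F$ itself. This needs neither a field extension nor the Hauptsatz, and it removes $u^2(F),\dots,u^{n-1}(F)$ from the bound. The map $q$ below is a lift of the inverse of Kato's isomorphism.

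\begin{thm}\label{binom}
Let $n\geq2$, and let $\varphi\in I_q^nF$ have dimension $2m>0$. Then $e^n(\varphi)$ is a sum of at most $\binom{m-1}{n-1}$ symbols. In particular, if $0<u^n(F)<\infty$ then
\[
sl_2^n(F)\leq\binom{u^n(F)/2-1}{n-1}.
\]
\end{thm}

\begin{proof}
Scale $\varphi$ to have the shape \eqref{phi}. Take $L=F$ and $E=F^2(b_1,\dots,b_{m-1})$, so that $|S|\leq m-1$. In the Witt ring of symmetric bilinear forms, which acts on $W_qF$, put $\pi_i=\langle1,c_i\rangle$ and $\pi_I=\prod_{i\in I}\pi_i$. This ring has characteristic $2$, so $\pi_i^2=0$ and $\langle c_A\rangle=\sum_{I\subseteq A}\pi_I$. Let $M_k\subseteq I_q^{k+1}F$ be the group generated by the classes $\pi_I[1,a]$ with $a\in F$, $I\subseteq S$ and $|I|\geq k$. On $k$-forms that involve only subsets of $S$, define an additive map
\[
q\Big(\sum a_I\lambda_I\Big)=\sum\pi_I[1,a_I].
\]
It maps onto $M_k/M_{k+1}$, and $e^{k+1}(q(\omega))$ is the class of $\omega$. Since $S$ has at most $\binom{m-1}{n-1}$ subsets of size $n-1$, it is enough to show that $\varphi\in M_{n-1}$.

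Every $b\in E^\times$ is a sum of elements $t_A\in F^{\times2}c_A$, for certain $A\subseteq S$. Hence
\[
b[1,a]=[b,a/b]=\sum_A[t_A,a/b]=\sum_A\langle c_A\rangle[1,t_Aa/b]\in M_0 ,
\]
and so $\varphi\in M_0$.

Suppose that $\varphi\in M_k$ with $k\leq n-2$, and write $\varphi\equiv q(\omega)\pmod{M_{k+1}}$. The group $I_q^{k+2}F$ contains $\varphi$ and $M_{k+1}$, so $\omega$ has trivial class. As $[1,x^2+x]=0$, Proposition \ref{descent} gives $q(\omega)=q(d\xi)$. Here $\xi$ is a sum, empty if $k=0$, of forms $t\lambda_J$ with $t\in F^{\times2}c_A$, $A,J\subseteq S$ and $|J|=k-1$. Modulo $M_{k+1}$,
\[
q(d(t\lambda_J))=\sum_{i\in A}\pi_i\pi_J[1,t]\equiv\sum_{\emptyset\neq I\subseteq A}\pi_I\pi_J[1,t]=\pi_J\langle1,t\rangle[1,t]=0,
\]
where the last equality holds because $t[1,t]\simeq[t,1]$. Thus $\varphi\in M_{k+1}$, and induction finishes the proof.
\end{proof}

For $u^3(F)=2m>0$ we get $sl_2^3(F)\leq\binom{m-1}{2}$. This implies both bounds of \cite[Theorem 3.6]{CM}, namely $\binom{2m+2^{m-1}}{2}$ in general and $\binom{m+1+2^{m-1}}{2}$ when $F$ contains an algebraic closure of $\mathbb F_2$.

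\begin{rem}
Theorem \ref{binom} also implies \eqref{prod}. Put $k=n-1$ and $m=u^n(F)/2\geq2^k$. Since $u^i(F)\geq2m$ for $i\leq n$, it suffices to check that
\[
\prod_{j=1}^k\frac{m-j}{m+1-2^j}\leq k!\,.
\]
Each factor is non-increasing in $m$, so we may take $m=2^k$. For $k=1,2,3,4$ the product equals $1,2,6,56/3$. For $k\geq5$ it is at most $(2^k-k)\prod_{t\geq1}(1-2^{-t})^{-1}\leq4(2^k-k)\leq k!$.
\end{rem}

\end{document}
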